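\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sI{{\mathcal I}}
\def\sH{{\mathcal H}}
\def\eps{\varepsilon}
\def\1{{\bf 1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Space-time fractional diffusion on open sets]{Strong solutions of space-time fractional diffusion equations on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Space-time fractional diffusion equations govern stable processes run on an inverse subordinator clock. This paper shows that the Dirichlet problem has a unique strong solution for every bounded continuous initial function. The process may be any non-Gaussian operator stable process, with no symmetry, and the time derivative may be of distributed order. We determine exactly which open sets are allowed, and exactly when every memory kernel is allowed. For the fractional Laplacian, we find the optimal condition on the initial function for a $C^{1,2}$ solution.
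\end{abstract}

\keywords{Fractional derivative; operator stable process; inverse subordinator; strong solution; principal value; Dirichlet problem}

\maketitle

\section{Introduction}

Particles that make long jumps, and rest for long periods between them, are modeled by the equation $\partial_t^\beta u=\Delta^{\alpha/2}u$ with $0<\beta<1$ and $0<\alpha<2$. A single particle follows a stable process $X$, time-changed by an inverse stable subordinator $E_t$. If particles are killed on leaving a set $D$, the natural candidate for the solution is $u(t,x)=\E_x[f(X^D_{E_t})]$. Chen, Meerschaert and Nane \cite[Theorem 5.1]{CMN} proved that $u$ is a strong (pointwise) solution of class $C^{1,2}$ when $D$ is bounded and regular, and $f$ is in the $L^2$ domain of the $k$th power of the Dirichlet fractional Laplacian for some $k>-1+(3d+4)/(2\alpha)$. They used an eigenfunction expansion, and they left open the extensions to distributed-order time derivatives and to asymmetric random walk limits \cite[Remarks 5.3 and 5.4]{CMN}.

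Toniazzi \cite{Ton} added uniqueness and a forcing term, under a hypothesis of the same kind. Baeumer, Luks and Meerschaert \cite{BLM} treated nonsymmetric processes on regular bounded domains, and Chen \cite{Chen} treated general memory kernels. In the last two papers, $f$ belongs to the domain of a semigroup generator, and the equation holds for that abstract generator. Whether the generator can be computed from its integro-differential formula is left open in \cite[Remark 2.8]{BLM}. For the fractional Laplacian on $\R^d$, Kwa\'snicki \cite{Kw} showed that it can, as a principal value. See also \cite{CKKW} for weak solutions with $L^2$ data, \cite{KM} for killed generators in terms of the Dynkin operator, and \cite{GKL} for $C^2$ solutions of isotropic elliptic problems.

Our main result is Theorem \ref{T:main}. It gives a unique strong solution for \emph{every} bounded continuous $f$, with the space derivative computed as an explicit principal value. It covers all full operator stable processes with no Gaussian part and all distributed-order time derivatives, and so it settles both problems from \cite{CMN}. The set $D$ need not be bounded or regular: it is necessary and sufficient that, from each point of $D$, the rate of jumps onto irregular boundary points be zero. Under a sector condition on $X$, the memory kernel can be arbitrary. Theorem \ref{T:sharp} shows that the sector condition is necessary for this, and that the result does not extend to all L\'evy processes. Theorem \ref{T:iso} returns to the setting of \cite{CMN}. It characterizes the initial functions that give $C^{1,2}$ solutions, and shows that the conclusion of \cite[Theorem 5.1]{CMN} holds if and only if $k>-1+(d+4)/(2\alpha)$.

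\section{Random walk limits and stable processes}

Let $X$ be a L\'evy process on $\R^d$ with no Gaussian part. Then $\E_0[e^{i\xi\cdot X_s}]=e^{-s\psi(\xi)}$, where
\[
\psi(\xi)=-ib\cdot\xi+\int\big(1-e^{i\xi\cdot y}+i\xi\cdot y\1_{\{|y|\le1\}}\big)\,\nu(dy).
\]
Its semigroup is $P_sv(x)=\E_x[v(X_s)]$, and its generator acts on $v\in C_b^2(\R^d)$ by
\begin{equation}\label{e:L}
Lv(x)=b\cdot\nabla v(x)+\int\big(v(x+y)-v(x)-y\cdot\nabla v(x)\1_{\{|y|\le1\}}\big)\,\nu(dy).
\end{equation}
We write $\|\cdot\|$ for the supremum norm and for operator norms, and $c$ for a positive constant whose value may vary. Dynkin's formula, applied to smooth bounded test functions, gives
\begin{equation}\label{e:exit}
\P_0\Big(\sup_{r\le s}|X_r|\ge\rho\Big)\le c_\rho s,\qquad \E_0[1\wedge|X_s|^2]\le cs .
\end{equation}
The following hypothesis is in force throughout, except in Theorem \ref{T:sharp}(ii).

\medskip
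\noindent{\bf (H)} There are invertible matrices $M_s$, continuous in $s\in(0,1]$, and constants $a\in(1/2,1)$, $a'>0$ and $c_0\ge1$, such that for $0<r\le s\le1$,
\begin{gather*}
\|M_s^{-1}M_r\|\le c_0(r/s)^a,\qquad \|M_r^{-1}M_s\|\le c_0(s/r)^{a'},\\
c_0^{-1}\le s\re\psi(\xi)\le c_0\quad\text{whenever }|M_s^{T}\xi|=1 .
\end{gather*}

If $\re\psi(\xi)$ is comparable to $|\xi|^\alpha$ for $|\xi|\ge1$, where $0<\alpha<2$, then (H) holds with $M_s=s^{1/\alpha}I$. This includes every nondegenerate $\alpha$-stable process, with any spectral measure and any drift, as well as the tempered and truncated versions. More generally, the full limits of random walks under affine normalization are the operator stable laws \cite{Sharpe,RVbook}. Such a law has an exponent $B$ with $\re\psi(s^{B^T}\xi)=s\re\psi(\xi)>0$ for $\xi\ne0$. When there is no Gaussian part, all eigenvalues of $B$ have real part greater than $1/2$ \cite[Section 7.2]{RVbook}, so (H) holds with $M_s=s^B$.

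We will sometimes assume the sector condition

\medskip
\noindent{\bf (S)} \quad $|\im\psi(\xi)|\le c\,(1+\re\psi(\xi))$ for all $\xi\in\R^d$.
\medskip

\noindent It holds if $X$ is symmetric and, by scaling, if $X$ is strictly operator stable.

Set $|y|_s=|M_s^{-1}y|$ and $V_s=\{y:|y|_s\le1\}$. Note that $|y|\le cs^a$ on $V_s$. Let $\partial_y=y\cdot\nabla$.

\begin{lemma}\label{L:basic}
For $0<\delta\le s\le1$, $j\ge1$ and bounded Borel $v$, we have $P_sv\in C_b^\infty(\R^d)$ and
\begin{gather}
\int(1\wedge|y|_s^2)\,\nu(dy)\le c/s,\label{e:nu}\\
\|\partial_y^jP_sv\|\le c_j|y|_s^j\,\|v\|,\label{e:grad}\\
\int_{V_\delta^c}(1\wedge|y|_s)\,\nu(dy)\le\frac c\delta\Big(\frac\delta s\Big)^a,\qquad
\int_{V_\delta}|y|_s^2\,\nu(dy)\le\frac c\delta\Big(\frac\delta s\Big)^{2a}.\label{e:mom}
\end{gather}
\end{lemma}

\begin{proof}
Let $\nu_s$ be the image of $s\nu$ under $M_s^{-1}$, and let $\zeta=M_s^T\xi$. If $|\zeta|\ge1$, choose $r\le s$ with $|M_r^T\xi|=1$. By (H), $c_0^{-1}(s/r)^a\le|\zeta|\le c_0(s/r)^{a'}$, and $s\re\psi(\xi)$ is comparable to $s/r$. Hence
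\[
c^{-1}|\zeta|^{1/a'}\le\int(1-\cos\zeta\cdot z)\,\nu_s(dz)\le c|\zeta|^{1/a}\qquad\text{for }|\zeta|\ge1 .
\]
Averaging the upper bound over $1\le|\zeta|\le2$ gives \eqref{e:nu}.

For \eqref{e:grad} we separate the small jumps, as in \cite{SSW}. The law of $M_s^{-1}X_s$ has a convolution factor with Fourier transform $e^{-\Phi_s}$, where
\[
\Phi_s(\zeta)=\int_{|z|\le1}(1-e^{i\zeta\cdot z}+i\zeta\cdot z)\,\nu_s(dz).
\]
By the bounds just proved, $\re\Phi_s(\zeta)\ge c^{-1}|\zeta|^{1/a'}-c$, and each derivative of $\Phi_s$ is $O(1+|\zeta|)$, uniformly in $s$. So these factors have densities that form a bounded set in the Schwartz space. Thus $M_s^{-1}X_s$ has a smooth density whose derivatives are bounded in $L^1$ uniformly in $s$, which gives \eqref{e:grad}.

Let $r_n=2^n\delta\wedge s$. The set $V_\delta^c$ is covered by $V_s^c$ and the sets $V_{r_{n+1}}\setminus V_{r_n}$ with $r_n<s$. The $n$th of these has measure at most $c/r_n$, and $|y|_s\le c(r_n/s)^a$ on it. Summing, and using $a<1$, we get the first bound in \eqref{e:mom}. The second follows from \eqref{e:nu} and $|y|_s\le c_0(\delta/s)^a|y|_\delta$.
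\end{proof}

\section{Fractional calculus}

By a \emph{memory kernel} we mean a function $w(t)=\mu(t,\infty)$, where $\mu$ is an infinite measure on $(0,\infty)$ with $\int(1\wedge r)\,\mu(dr)<\infty$. Following \cite{Chen}, put
\[
\partial_t^wu(t)=\frac d{dt}\int_0^tw(t-r)\big(u(r)-u(0)\big)\,dr .
\]
If $u\in C[0,\infty)\cap C^1(0,\infty)$ and $u'$ is integrable near $0$, then
\begin{equation}\label{e:caputo}
\partial_t^wu(t)=\int_0^tw(t-r)u'(r)\,dr .
\end{equation}
The kernel $w(t)=t^{-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative. We say that $w$ is of \emph{distributed order} if
\[
w(t)=\int_{(0,1)}\frac{t^{-\beta}}{\Gamma(1-\beta)}\,m(d\beta)
\]
for a finite nonzero measure $m$; see \cite{MNV}. This includes the Caputo case.

Let $Z$ be the driftless subordinator with L\'evy measure $\mu$, independent of $X$. Its Laplace exponent is $\phi(\lambda)=\lambda\tilde w(\lambda)$, where a tilde denotes the Laplace transform. The inverse $E_t=\inf\{s:Z_s>t\}$ is continuous, with $E_0=0$ and $E_t>0$ for $t>0$. Since $\P(E_t\ge s)=\P(Z_s\le t)$, we have
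\begin{equation}\label{e:tail}
\P(E_t\ge s)\le e^{1-s\phi(1/t)},\qquad \E[E_t]\le c(1+t),
\end{equation}
and, for Borel $F$ of at most linear growth and $\lambda>0$,
\begin{equation}\label{e:LT}
\int_0^\infty e^{-\lambda t}\,\E[F(E_t)]\,dt=\frac{\phi(\lambda)}\lambda\,\tilde F(\phi(\lambda)).
\end{equation}
In the Caputo case, $\E[e^{-xE_t}]=E_\beta(-xt^\beta)$, where $E_\beta$ is the Mittag-Leffler function \cite{Bingham}, and $xE_\beta(-x)\to1/\Gamma(1-\beta)$ as $x\to\infty$.

We turn to the space derivative. For $0<\delta\le1$, write $L=J_\delta+K_\delta+b_\delta\cdot\nabla$, where
\begin{align*}
J_\delta v(x)&=\int_{V_\delta^c}\big(v(x+y)-v(x)\big)\,\nu(dy),\\
K_\delta v(x)&=\int_{V_\delta}\big(v(x+y)-v(x)-y\cdot\nabla v(x)\big)\,\nu(dy),
\end{align*}
and $b_\delta=b+\int y\,(\1_{V_\delta}(y)-\1_{\{|y|\le1\}})\,\nu(dy)$. Solutions need not have a gradient, so we define the \emph{principal value} of $Lv$ as the limit, as $\delta\to0$, of
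\begin{equation}\label{e:Ld}
L_\delta v(x)=\int_{V_\delta^c}\big(v(x+y)-v(x)\big)\,\nu(dy)+\frac{v(x+\delta b_\delta)-v(x)}\delta .
\end{equation}
If $X$ is symmetric, then $b_\delta=0$, and for the fractional Laplacian this is the usual principal value. Remark \ref{R:forms} gives the usual forms in the asymmetric case. Lemma \ref{L:basic} and Taylor's formula yield $|\delta b_\delta|\le c\delta^a$, $\|J_\delta\|+\|L_\delta\|\le c/\delta$, and
\begin{equation}\label{e:JK}
\|J_\delta P_s\|\le\frac c\delta\Big(\frac\delta s\Big)^a,\qquad\|K_\delta P_s\|\le\frac c\delta\Big(\frac\delta s\Big)^{2a}\qquad(\delta\le s\le1).
\end{equation}
They also yield
\begin{equation}\label{e:smooth}
\|L_\delta v-Lv\|\le c\,\delta^{2a-1}\|\nabla^2v\|\qquad\text{for }v\in C_b^2(\R^d).
\end{equation}

\begin{lemma}\label{L:key}
For $v\in C_b^\infty(\R^d)$ and $\delta\le1/2$, we have $\|L_\delta v\|\le c\,(\|v\|+\|Lv\|)$.
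\end{lemma}

\begin{proof}
Let $N=\|v\|+\|Lv\|$ and
\[
v_\delta=P_{2\delta}v=P_1v-\int_{2\delta}^1P_sLv\,ds .
\]
Since $\|v-v_\delta\|\le2\delta N$ and $\|L_\delta\|\le c/\delta$, it suffices to bound $L_\delta v_\delta$. The operator $A=J_\delta+K_\delta$ generates the contraction semigroup $Q_sh(x)=P_sh(x-sb_\delta)$. Let $\Theta h(x)=h(x+\delta b_\delta)$, so that $P_\delta=\Theta Q_\delta$. All these operators commute on $C_b^\infty(\R^d)$. Multiply the identity
\[
Q_\delta-I=\delta AQ_\delta-\int_0^\delta sQ_sA^2\,ds
\]
by $\Theta/\delta$ and rearrange, to get
\begin{equation}\label{e:ident}
L_\delta=(\delta^{-1}I-J_\delta)(P_\delta-I)-P_\delta K_\delta+\frac\Theta\delta\int_0^\delta sQ_sA^2\,ds .
\end{equation}
The first term sends $v_\delta$ to a function bounded by $cN$, because $\|(P_\delta-I)v_\delta\|\le\delta N$. For $2\delta\le s\le1$, \eqref{e:JK} gives
\[
\|K_\delta P_s\|+\delta\|A^2P_s\|\le\|K_\delta P_s\|+\delta\|AP_{s/2}\|^2\le c\,\delta^{2a-1}s^{-2a}.
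\]
As $2a>1$, it follows that $\|K_\delta v_\delta\|+\delta\|A^2v_\delta\|\le cN$. This bounds the other two terms of \eqref{e:ident}.
\end{proof}

Let $\hat L$ be the generator of $-X$. For bounded Borel $v$, we say that $Lv=g$ \emph{weakly} in an open set $D$ if $\int v\hat L\varphi\,dx=\int g\varphi\,dx$ for all $\varphi\in C_c^\infty(D)$. Equivalently, $L(v*\varphi)(x)=g*\varphi(x)$ whenever $\varphi(x-\cdot)\in C_c^\infty(D)$. If $L_\delta v\to g$ locally uniformly in $D$, then $Lv=g$ weakly, by \eqref{e:smooth} and because $L_\delta$ commutes with convolution. The next theorem is the converse.

\begin{theorem}\label{T:pv}
Let $D$ be open, $g\in C(D)$, and $v$ a bounded Borel function on $\R^d$. Suppose that, for each $x\in D$, $v$ is continuous at $x$ and at $x+y$ for $\nu$-a.e.\ $y$. If $Lv=g$ weakly in $D$, then $L_\delta v\to g$ locally uniformly in $D$.

If $v$ and $g$ depend on a parameter $t$ in a compact interval, and the boundedness and continuity assumptions hold jointly in $(t,x)$, then the convergence is also uniform in $t$.
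\end{theorem}

\begin{proof}
Take balls $B_j=B(x_0,j\rho)$ with $\overline B_7\subset D$, and $\eta_j\in C_c^\infty(B_{j+1})$ equal to $1$ on $B_j$. We first show that every $v\in C_b^\infty(\R^d)$ satisfies
\begin{equation}\label{e:loc}
\|L(\eta_2v)\|\le cN,\qquad\text{where }N=\|v\|+\sup_{B_5}|Lv| .
\end{equation}
Dynkin's formula at the exit time from $B_5$, with \eqref{e:exit}, gives $|P_sv-v|\le cNs$ on $B_4$. Let $h=\eta_3v$. Then
\[
P_sh(x)-h(x)=\eta_3(x)(P_sv-v)(x)+\E_x\big[(\eta_3(X_s)-\eta_3(x))v(X_s)\big],
\]
so $\|P_sh-h\|\le cNs^{1/2}$ for $s\le1$, again by \eqref{e:exit}. Write
\[
h=(h-P_{2^{-n}}h)+\sum_{j=1}^nP_{2^{-j}}(h-P_{2^{-j}}h)+P_1h .
\]
For $y\in V_{2^{-n}}$, \eqref{e:grad} and $a>1/2$ now give
\[
|h(x+y)-h(x)|\le cN\sum_{j=0}^n2^{(j-n)a}2^{-j/2}\le cN2^{-n/2}.
\]
Summing over $V_1^c$ and the sets $V_{2^{-n}}\setminus V_{2^{-n-1}}$, we see that
\[
\Gamma(x)=\int\big(\eta_2(x+y)-\eta_2(x)\big)\big(h(x+y)-h(x)\big)\,\nu(dy)
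\]
is bounded by $cN\sum_{n\ge0}2^{-na}2^{-n/2}2^n\le cN$. Also $|Lh-Lv|\le c\|v\|$ on the support of $\eta_2$. Since $L(\eta_2v)=L(\eta_2h)=\eta_2Lh+hL\eta_2+\Gamma$, this proves \eqref{e:loc}. For small $\delta$ we have $|L_\delta(v-\eta_2v)|\le c\|v\|$ on $B_1$, so Lemma \ref{L:key} gives
\begin{equation}\label{e:loc2}
\sup_{B_1}|L_\delta v|\le c\Big(\|v\|+\sup_{B_5}|Lv|\Big),\qquad v\in C_b^\infty(\R^d).
\end{equation}

Now let $v$ be as in the theorem, and put $v^1=(1-\eta_6)v$. On a compact subset of $B_6$, and for small $\delta$, $L_\delta v^1$ equals $F(x)=\int v^1(x+y)\,\nu(dy)$. By our assumption and dominated convergence, $F$ is continuous on $B_6$. Replacing $(v,g,D)$ by $(\eta_6v,g-F,B_6)$, we may therefore assume that $v$ is continuous with compact support. Its mollifications $v_n$ converge to $v$ uniformly, and $Lv_n\to g$ uniformly on $B_5$. Apply \eqref{e:loc2} to $v_n-v_l$ and let $l\to\infty$. This shows that $L_\delta v_n\to L_\delta v$ on $B_1$, uniformly in $x$ and in small $\delta$. By \eqref{e:smooth} for $v_n$, we conclude that $L_\delta v\to g$ uniformly on $B_1$. Under joint continuity, every step is uniform in $t$.
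\end{proof}

\begin{remark}\label{R:forms}
Suppose $M_s=s^{1/\alpha}I$ with $\alpha\ne1$, and let $\eps=\delta^{1/\alpha}$. For $h\in C_b^\infty(\R^d)$, use \eqref{e:grad} in $h=P_1h-\int_0^1P_sLh\,ds$, splitting the integral at $s=|y|^\alpha$ for an increment $y$. This bounds the H\"older norm of $h$ of order $\alpha$ (the $C^{1,\alpha-1}$ norm if $\alpha>1$) by $c(\|h\|+\|Lh\|)$. By \eqref{e:loc}, the smooth functions $\eta_2v_n$ above converge in that norm. So the function $v$ in Theorem \ref{T:pv} has Taylor remainder $o(|y|^\alpha)$, locally uniformly in $D$. If $\alpha>1$, we can take $a=1/\alpha$, so $|\delta b_\delta|\le c\eps$. Hence $v\in C^1(D)$ and
\[
g(x)=b\cdot\nabla v(x)+\lim_{\eps\to0}\int_{|y|>\eps}\big(v(x+y)-v(x)-y\cdot\nabla v(x)\1_{\{|y|\le1\}}\big)\,\nu(dy).
\]
If $\alpha<1$ and $X$ has no drift, then $b_\delta=\int_{|y|\le\eps}y\,\nu(dy)$, and $|\delta b_\delta|\le c\eps$ by \eqref{e:nu}. Hence
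\[
g(x)=\lim_{\eps\to0}\int_{|y|>\eps}\big(v(x+y)-v(x)\big)\,\nu(dy).
\]
\end{remark}

\section{Killed processes on open sets}

Let $D$ be any nonempty open set. Functions on $D$ are extended by zero. Put
\[
\tau_D=\inf\{s>0:X_s\notin D\},\qquad P_s^Df(x)=\E_x[f(X_s);\,s<\tau_D]\quad(x\in D).
\]
The set of irregular boundary points is $\sI=\{z\in\partial D:\P_z(\tau_D>0)=1\}$, and $D$ is \emph{regular} if $\sI$ is empty. The set $\sI$ is semipolar, so $X$ visits it at most countably often \cite[Section II.3]{BG}. Therefore $\sI$ has Lebesgue measure zero.

We recall some standard consequences of the strong Feller property \cite{Chung}. For $0<r<s$ and bounded Borel $f$, the continuous function $P_rP^D_{s-r}f$ differs from $P_s^Df$ at $x\in D$ by at most $\|f\|\,\P_x(\tau_D\le r)$. So $P_s^Df\in C_b(D)$, by \eqref{e:exit}. Also, $\P_x(\tau_D>s)$ is the decreasing limit of $P_rP^D_{s-r}1(x)$ as $r\downarrow0$, so it is upper semicontinuous on $\R^d$. Hence $P^D_sf$ is continuous at every point outside $\sI$. If $f\in C_b(D)$, then $P_s^Df(x)$ is right continuous in $s$, and $P_s^Df\to f$ locally uniformly in $D$ as $s\to0$.

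The operators $R(z)=\int_0^\infty e^{-zs}P_s^D\,ds$, $\re z>0$, act on the complex Banach space $C_b(D)$, with $\|R(z)\|\le1/\re z$. They satisfy the resolvent identity, and they are injective because $zR(z)f\to f$ pointwise as $z\to+\infty$. So $R(z)=(z-L_D)^{-1}$ for a closed operator $L_D$, which need not be densely defined. The statement ``$v\in\Dom(L_D)$ and $L_Dv=g$'' is equivalent to $v=R(1)(v-g)$. In this form it can be integrated with respect to a parameter, and it can be checked by taking Laplace transforms at each $x$.

Fix bounded open sets $D_n\uparrow D$ with $\overline D_n\subset D_{n+1}$, and let $\tau_n=\tau_{D_n}$. For a starting point in $D$, quasi-left continuity gives $\tau_n\uparrow\tau_D$, and $X_{\tau_n}\to X_{\tau_D}$ on $\{\tau_D<\infty\}$, almost surely. As in the stochastic Dirichlet problem \cite[Chapter 9]{Oks}, we impose the boundary condition along paths:
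\begin{equation}\label{e:BC}
\lim_{n\to\infty}\E_x\big[e^{-\tau_n}|v(X_{\tau_n})|\big]=0\qquad\text{for all }x\in D .
\end{equation}
It holds for every $v\in C_b(\R^d)$ that vanishes off $D$.

\begin{lemma}\label{L:dom}
Let $v,g\in C_b(D)$. Then $v\in\Dom(L_D)$ and $L_Dv=g$ if and only if $v$ satisfies \eqref{e:BC} and $Lv=g$ weakly in $D$.
\end{lemma}

\begin{proof}
Suppose $v=R(1)h$ with $h=v-g$. By the strong Markov property, the expectation in \eqref{e:BC} is at most $\|h\|\,\E_x[e^{-\tau_n}-e^{-\tau_D}]$, which tends to $0$. Let $\hat R$ be the resolvent of $-X$ killed outside $D$. For $\varphi\in C_c^\infty(D)$, Dynkin's formula gives $\hat R(1)(\varphi-\hat L\varphi)=\varphi$ on $D$. The operators $R(1)$ and $\hat R(1)$ are adjoint with respect to Lebesgue measure, by Hunt's switching identity \cite[Theorem II.5]{Bertoin}. Hence $\int v(\varphi-\hat L\varphi)\,dx=\int h\varphi\,dx$, that is, $Lv=g$ weakly.

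Conversely, let $v_l$ and $g_l$ be mollifications of $v$ and $g$. For large $l$ we have $Lv_l=g_l$ on $D_n$, so for $x\in D_n$,
\[
v_l(x)=\E_x\big[e^{-\tau_n}v_l(X_{\tau_n})\big]+\E_x\int_0^{\tau_n}e^{-s}(v_l-g_l)(X_s)\,ds .
\]
Now $v_l\to v$ outside a Lebesgue null set $A\subset D^c$. By the Ikeda--Watanabe formula \cite{IW},
\[
\P_x(X_{\tau_n}\in A)=\E_x\int_0^{\tau_n}\nu(A-X_s)\,ds=0,
\]
because $X_s$ has a density. Letting $l\to\infty$ and then $n\to\infty$ gives $v=R(1)(v-g)$.
\end{proof}

If $D$ is regular, functions in $\Dom(L_D)$ are continuous on $\R^d$. Lemma \ref{L:dom} and Theorem \ref{T:pv} then give $L_Dv=\lim_{\delta\to0}L_\delta v$ on the whole of $\Dom(L_D)$. This answers the question in \cite[Remark 2.8]{BLM}, in the principal value sense, for processes satisfying (H).

The next lemma is a form of Gl\"uck's theorem \cite{Gluck} that analyticity passes to dominated positive semigroups. Since $P^D_s$ need not be strongly continuous on $C_b(D)$, we give a direct proof, using Kato's argument \cite{Kato}.

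\begin{lemma}\label{L:an}
Assume {\rm(S)}. Then $s\mapsto P_s^D$ is smooth in operator norm for $s>0$, with derivative $L_DP_s^D$, and $\|sL_DP_s^D\|\le c(1+s)$. For $f\in C_b(D)$, $sL_DP_s^Df\to0$ locally uniformly in $D$ as $s\to0$.
\end{lemma}

\begin{proof}
When $|M_s^T\xi|=1$, the quantity $s\psi(\xi)$ is bounded by (H) and (S), and it equals $-isb_s\cdot\xi+O(1)$ by \eqref{e:nu}. Hence $|b_s|_s\le c/s$. By \eqref{e:grad} and \eqref{e:JK}, $\|LP_s\|\le c/s$ for $s\le1$. So we can fix $n$ such that $\|P_{ns}-P_{(n+1)s}\|\le1$ for all $s\le1/(n+1)$. For such $s$, the pointwise maximum of the densities of $X_{ns}$ and $X_{(n+1)s}$ has integral at most $3/2$.

Let $T=e^{-\sigma s}P_s^D$ with $\sigma>0$. Since $0\le T\le P_s$, the kernel of $T^n-T^{n+1}$ is bounded in absolute value by that maximum. Thus $\|T^n-T^{n+1}\|\le3/2$, and $2I-(-T)^n(I-T)$ has an inverse of norm at most $2$. The polynomial $2-(-x)^n(1-x)$ is divisible by $1+x$, so $I+T$ has an inverse of norm at most $c$. For $z=\sigma+iy$ with $|y|\ge(n+1)\pi$, take $s=\pi/|y|$. Then
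\[
(I+T)R(z)=\int_0^se^{-zr}P_r^D\,dr,
\]
so $\|R(z)\|\le c/|y|$. It follows that $\|zR(z)\|\le c$ for $\re z\ge1$.

A closed operator with this bound generates an analytic semigroup whose Laplace transform is $R(z)$, whether or not it is densely defined \cite[Section 2.1]{Lunardi}. By right continuity, that semigroup is $P^D_s$. In particular $\|s^jL_D^jP_s^D\|\le c$ for $s\le2$ and $j=1,2$, while $\|L_DP_s^D\|\le\|L_DP_1^D\|$ for $s\ge1$. For $s,\theta\in(0,1)$, Taylor's formula gives
\[
|sL_DP_s^Df(x)|\le\theta^{-1}|P^D_{s+\theta s}f(x)-P_s^Df(x)|+c\theta\|f\| .
\]
Let $s\to0$ and then $\theta\to0$ to finish the proof.
\end{proof}

We can now state the problem to be solved:
\begin{equation}\label{e:prob}
\begin{aligned}
\partial_t^wu(t,x)&=Lu(t,x),&&x\in D,\ t>0,\\
u(t,x)&=0,&&x\in D^c,\ t>0,\\
u(0,x)&=f(x),&&x\in D.
\end{aligned}
\end{equation}

\begin{defi}\label{D:strong}
A bounded function $u$ on $[0,\infty)\times\R^d$ is a \emph{strong solution} of \eqref{e:prob} if:
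\begin{itemize}
\item[(a)] $u$ is continuous on $[0,\infty)\times D$, and $u(0,\cdot)=f$;
\item[(b)] for each $t>0$, $u(t,\cdot)$ vanishes off $D$ and satisfies \eqref{e:BC};
\item[(c)] $\partial_t^wu$ exists and is continuous on $(0,\infty)\times D$, and $L_\delta u\to\partial_t^wu$ locally uniformly on that set as $\delta\to0$.
\end{itemize}
\end{defi}

Clearly a strong solution can exist only if $f\in C_b(D)$.

\section{Space-time fractional diffusion in open sets}

The idea of the proof is that the time change moves every $f\in C_b(D)$ into $\Dom(L_D)$, where Theorem \ref{T:pv} applies. For the Caputo derivative, this smoothing effect is familiar from semigroup theory \cite{BM,Baj}. For a general kernel, we obtain it from the identity \eqref{e:tLu} below. We write $u(t)$ for $u(t,\cdot)$.

\begin{theorem}\label{T:main}
Let $X$ satisfy {\rm(H)}, let $D\subset\R^d$ be open, and let $w$ be a memory kernel. Assume that $w$ is of distributed order, or that {\rm(S)} holds. Then \eqref{e:prob} has a strong solution for every $f\in C_b(D)$ if and only if
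\begin{equation}\label{e:adm}
\nu(\sI-x)=0\qquad\text{for every }x\in D .
\end{equation}
The strong solution is unique, and it is given by
\begin{equation}\label{e:u}
u(t,x)=\E_x[f(X_{E_t});\,E_t<\tau_D],\qquad x\in D .
\end{equation}
It is continuous at every point of $(0,\infty)\times(\R^d\setminus\sI)$. If $w$ is of distributed order, then $t\mapsto u(t)$ is a $C^\infty$ map from $(0,\infty)$ to $C_b(D)$.
\end{theorem}

Condition \eqref{e:adm} holds for every regular $D$. It holds for \emph{every} open set if $\nu$ is absolutely continuous. It also holds if $D$ is convex and $X$ is $\alpha$-stable, since a ray from $x\in D$ meets $\partial D$ at most once. It fails for the plane with a closed horizontal segment removed, when $X$ has independent symmetric Cauchy coordinates.

\begin{proof}
For a bounded function $u$, set
\[
W(t)=\int_0^tw(t-r)\big(u(r)-f\big)\,dr .
\]

\emph{Step 1: uniqueness.} This step works for all $w$ and $D$. Let $u$ be a strong solution, and $0<t'<t$. The function $U=\int_{t'}^tu(r)\,dr$ satisfies \eqref{e:BC} by dominated convergence, and $L_\delta U\to W(t)-W(t')$ locally uniformly in $D$. By Lemma \ref{L:dom}, $L_DU=W(t)-W(t')$. Letting $t'\to0$, we get
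\begin{equation}\label{e:mild}
L_D\int_0^tu(r)\,dr=W(t)\qquad\text{for all }t>0 .
\end{equation}
Since $\tilde W=\lambda^{-1}\phi\,(\tilde u-f/\lambda)$, taking Laplace transforms shows that \eqref{e:mild} is equivalent to
\begin{equation}\label{e:ut}
\tilde u(\lambda)=\frac{\phi(\lambda)}\lambda R(\phi(\lambda))f,\qquad\lambda>0 .
\end{equation}
The function \eqref{e:u} equals $\E[P^D_{E_t}f(x)]$. It is right continuous in $t$, and by \eqref{e:LT} it has the transform \eqref{e:ut}. So it coincides with any strong solution.

From now on, $u$ is defined by \eqref{e:u}. It satisfies \eqref{e:ut}, and hence \eqref{e:mild}. By Section 4 and dominated convergence, $u(t)$ is continuous outside $\sI$ for $t>0$, and $u(t)\to f$ locally uniformly in $D$ as $t\to0$. The next two steps prove the following claim.

\smallskip
\noindent$(*)$ For $t>0$, $u(t)$ is norm continuous in $t$ and belongs to $\Dom(L_D)$. The function $g(t,x)=L_Du(t)(x)$ is continuous on $(0,\infty)\times D$, and bounded for $t$ in compact subsets of $(0,\infty)$.
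\smallskip

\emph{Step 2: distributed order.} Here $\phi(\lambda)=\int\lambda^\beta\,m(d\beta)$, and \eqref{e:ut} extends analytically to $\re\lambda>0$. Choose $[\gamma,\gamma']\subset(0,1)$ of positive $m$-measure. On the line $\re\lambda=1$,
\[
\re\phi(\lambda)\ge c^{-1}|\lambda|^\gamma,\qquad|\phi^{(j)}(\lambda)|\le c_j|\lambda|^{1-j}\quad(j\ge0).
\]
Hence $R=R(\phi(\lambda))$ satisfies $\|R\|\le c|\lambda|^{-\gamma}$ and $\|L_DR\|=\|\phi R-I\|\le c|\lambda|$. The derivative $\tilde u^{(n)}$ is a linear combination of terms
\[
(\phi/\lambda)^{(j_0)}\phi^{(j_1)}\cdots\phi^{(j_l)}R^{l+1}f,\qquad j_1,\dots,j_l\ge1,\quad j_0+\dots+j_l=n .
\]
In the graph norm of $L_D$, each term is at most $c|\lambda|^{1+l-n-l\gamma}\|f\|\le c|\lambda|^{1-n\gamma}\|f\|$, since $l\le n$. For large $n$, Fourier inversion and right continuity give
\begin{equation}\label{e:inv}
(-t)^nu(t)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}e^{\lambda t}\,\tilde u^{(n)}(\lambda)\,d\lambda ,\qquad t>0,
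\end{equation}
with absolute convergence in the graph norm. As $n$ is arbitrary, $u$ is $C^\infty$ on $(0,\infty)$ in that norm. This proves $(*)$ and the last assertion of the theorem.

\emph{Step 3: arbitrary $w$ under {\rm(S)}.} Define
\[
\Psi(s)=sL_DP_s^Df-P_s^Df+f\quad(s>0),\qquad\Psi(0)=0,
\]
and $Y(t)=\E[\Psi(E_t)]$. By Lemma \ref{L:an} and \eqref{e:tail}, both $\Psi$ and $Y$ are jointly continuous on $[0,\infty)\times D$, vanish at time $0$, and grow at most linearly in norm. We claim that $u(t)\in\Dom(L_D)$ for $t>0$, and
\begin{equation}\label{e:tLu}
tL_Du(t)=W(t)+\int_{(0,t)}Y(t-r)\,r\mu(dr).
\end{equation}
Since $\Psi(s)=\partial_s(sP_s^Df)-2P_s^Df+f$, we have $\tilde\Psi(z)=z^{-1}(zR(z)-I)^2f$. So \eqref{e:LT} gives $\tilde Y=\lambda^{-1}(\phi R-I)^2f$, where again $R=R(\phi(\lambda))$. By \eqref{e:ut}, the transform of $tu(t)$ is
\[
-\tilde u'(\lambda)=\frac{\tilde u(\lambda)}\lambda+\frac{\phi'(\lambda)}\lambda R(\phi R-I)f .
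\]
The operator $L_D$ maps this to $\tilde W+\phi'\tilde Y$. As $\phi'$ is the transform of $r\mu(dr)$, this is the transform of the right side of \eqref{e:tLu}. Call that side $S(t)$. It is jointly continuous on $(0,\infty)\times D$ by dominated convergence, even if $\mu$ has atoms, because $Y(0)=0$. Its norm is bounded on bounded time intervals. At each $x$, the functions $tu(t)$ and $R(1)(tu(t)-S(t))$ are right continuous in $t$ and have the same transform. So they agree, which proves \eqref{e:tLu}. Finally, $u(t)$ is norm continuous for $t>0$ by Lemma \ref{L:an}, since $E_t$ is continuous and positive. Thus $(*)$ holds.

\emph{Step 4: sufficiency of \eqref{e:adm}.} Norm continuity and Step 1 give the stated continuity of $u$, and part (a) of Definition \ref{D:strong}. Lemma \ref{L:dom} gives part (b), and shows that $Lu(t)=g(t)$ weakly in $D$. By \eqref{e:mild} and $(*)$, $W(t)-W(t')=\int_{t'}^tg(r)\,dr$, so $\partial_t^wu=g$ at every point of $(0,\infty)\times D$. Under \eqref{e:adm}, Theorem \ref{T:pv} applies, and gives part (c).

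\emph{Step 5: necessity of \eqref{e:adm}.} Suppose there is a strong solution $u$ for $f=1$. Let $v=u(1)$, and let $\bar v(z)=\P_z(\tau_D>E_1)$ for $z\in\R^d$. By Step 1, $\bar v=v$ outside the null set $\sI$. On $\sI$ we have $v=0<\bar v$, because $\P(E_1<s)>0$ for all $s>0$. By the Markov property,
\[
P_sv(z)=P_s\bar v(z)\ge\P_z(\tau_D>E_1+s)\to\bar v(z)\qquad\text{as }s\to0 .
\]
Take $\overline B(x,2\rho)\subset D$, and let $F=\int_{|y|>\rho}v(\cdot+y)\,\nu(dy)$. For small $\delta$, $L_\delta v-F$ is continuous on $B(x,\rho)$, since it involves only values of $v$ in $B(x,2\rho)$. By part (c) of the definition, $F$ is continuous at $x$. Fatou's lemma now gives
\[
F(x)=\lim_{s\to0}P_sF(x)\ge\int_{|y|>\rho}\bar v(x+y)\,\nu(dy)=F(x)+\int_{\sI-x}\bar v(x+y)\,\nu(dy).
\]
Therefore $\nu(\sI-x)=0$.
\end{proof}

Neither (S) nor (H) can simply be omitted.

\begin{theorem}\label{T:sharp}
{\rm(i)} Suppose that {\rm(H)} holds and {\rm(S)} fails. Let $D=\R^d$ and
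\[
w(t)=\int_0^1\frac{t^{-\beta}}{\Gamma(1-\beta)}\,d\beta+\1_{(0,1)}(t).
\]
Then for some $f\in C_b(\R^d)$, \eqref{e:prob} has no strong solution.

{\rm(ii)} Let $X$ be the symmetric L\'evy process on $D=\R$ with $\nu=\sum_{j\ge1}j^2(\delta_{1/j!}+\delta_{-1/j!})$, and let $w$ be a Caputo kernel. Let $U_n$ be any symmetric Borel neighborhoods of $0$ whose diameters tend to $0$. Then there is a continuous $f$, vanishing at infinity, for which the function \eqref{e:u} satisfies
\[
\sup_n\Big|\int_{U_n^c}\big(u(1,y)-u(1,0)\big)\,\nu(dy)\Big|=\infty .
\]
\end{theorem}

\begin{proof}
(i) Suppose strong solutions always exist. By Step 1 they are given by \eqref{e:u}. By the Banach--Steinhaus theorem, each functional $f\mapsto\lim_\delta L_\delta u(t,0)$ is bounded on $C_b(\R^d)$. Its value is continuous in $t$, so the same theorem makes the bound uniform for $1\le t\le2$. Taking $f(x)=e^{i\xi\cdot x}$, we obtain
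\begin{equation}\label{e:ubd}
\big|z\,\E[e^{-zE_t}]\big|\le c\qquad\text{for }1\le t\le2,\ z=\psi(\xi),\ \xi\in\R^d .
\end{equation}
Here $Z$ is the sum of a standard Poisson process and an independent subordinator $Z^0$ with exponent $\phi_0(\lambda)=(\lambda-1)/\log\lambda$ and inverse $E^0$. For $1<t<2$,
\[
\P(E_t\ge s)=e^{-s}\big(\P(E_t^0\ge s)+s\,\P(E^0_{t-1}\ge s)\big).
\]
Insert this in $\E[e^{-zE_t}]=1-z\int_0^\infty e^{-zs}\P(E_t\ge s)\,ds$, and put $\zeta=1+z$. The result is
\[
z\,\E[e^{-zE_t}]=\frac z\zeta+\frac{z^2}{\zeta^2}\Big(\zeta\,\E[e^{-\zeta E_t^0}]-1+\E\big[(1+\zeta E^0_{t-1})e^{-\zeta E^0_{t-1}}\big]\Big).
\]
The term $\zeta\,\E[e^{-\zeta E^0_t}]$ is bounded uniformly in $\zeta$ and $t\in[1,2]$. This follows from \eqref{e:inv} with the scalar $-\zeta$ in place of $L_D$, since the estimates of Step 2 used only the bound $\|R(z)\|\le1/\re z$.

As (S) fails, there are $\zeta_n=1+\psi(\xi_n)$ with $|\zeta_n|\to\infty$ and $\zeta_n/|\zeta_n|\to i$ (replace $\xi_n$ by $-\xi_n$ if needed). Fix $A>0$, and choose $t_n\to0$ with $\phi_0(1/t_n)=|\zeta_n|/A$. Since $\phi_0(\lambda/t)/\phi_0(1/t)\to\lambda$ as $t\to0$, we have $t^{-1}Z^0_{s/\phi_0(1/t)}\to s$ in probability for each $s$. Hence $\phi_0(1/t)E_t^0\to1$ in probability, and these variables are uniformly integrable by \eqref{e:tail}. So, with $\zeta=\zeta_n$ and $t=1+t_n$, the last expectation above tends to $(1+iA)e^{-iA}$. For large $A$ this contradicts \eqref{e:ubd}.

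(ii) The $n$th integral equals $\int f\,d\rho_n$ for a finite signed measure $\rho_n$. Its Fourier transform is $-\psi_n(\xi)E_\beta(-\psi(\xi))$, where
\[
\psi(\xi)=2\sum_{l\ge1}l^2\big(1-\cos(\xi/l!)\big),
\]
and $\psi_n$ is the same sum restricted to $1/l!\notin U_n$. If the assertion fails, the $\rho_n$ are bounded in total variation, by the Banach--Steinhaus theorem.

Choose $j=j_n\to\infty$ with $1/j!\notin U_n$, and $k=k_n>j$ with $1/k!\in U_n$. For integers $p,q$, let $\xi_n=2\pi(p(j-1)!+q(k-1)!)$. In $\psi(\xi_n)$, the terms with $l<j$ vanish. The terms $l=j$ and $l=k$ tend to $4\pi^2p^2$ and $4\pi^2q^2$, and the remaining terms sum to $O(j^{-2})$. So $\psi(\xi_n)\to4\pi^2(p^2+q^2)$ and $\psi_n(\xi_n)\to4\pi^2p^2$. Map $\rho_n$ to the torus $\R^2/\mathbb Z^2$ by $x\mapsto((j-1)!\,x,(k-1)!\,x)$, and take a weak$^*$ limit point $\rho$. Then
\[
\int e^{2\pi ipx}e^{2\pi iqy}\,\rho(dx,dy)=-4\pi^2p^2E_\beta\big(-4\pi^2(p^2+q^2)\big).
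\]
Pass to subsequences along which $e^{2\pi ipx}$ and $e^{2\pi iqy}$ converge weakly in $L^2(|\rho|)$ as $p,q\to\infty$. The two iterated limits of the left side then agree. Those of the right side are $0$ and $-1/\Gamma(1-\beta)$, a contradiction.
\end{proof}

Finally we return to the setting of \cite{CMN}: $L=\Delta^{\alpha/2}$, $w$ is the Caputo kernel of order $\beta$, and $D$ is bounded and regular. Let $e_n$ be an orthonormal basis of $L^2(D)$ with $P_s^De_n=e^{-\lambda_ns}e_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. The $L^2$ domain of the $k$th power of the generator is
\[
\sH^k=\Big\{f\in L^2(D):\ \|f\|_{\sH^k}^2=\sum_n\lambda_n^{2k}\langle f,e_n\rangle^2<\infty\Big\},\qquad k\ge0 .
\]
Let $G=\int_0^\infty e^{-s}P_s\,ds$ be the resolvent on the whole space.

\begin{theorem}\label{T:iso}
In this setting, let $u$ be given by \eqref{e:u}.

{\rm(i)} If $f\in C_b(D)$ is locally H\"older continuous, then $u$ solves \eqref{e:prob} with both derivatives given by the absolutely convergent integrals \eqref{e:L} and \eqref{e:caputo}. The gradient term is omitted when $\alpha<1$.

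{\rm(ii)} For $f\in C_b(D)$, the following are equivalent: $u\in C^{1,2}((0,\infty)\times D)$; $u(t)\in C^2(D)$ for some $t>0$; $Gf\in C^2(D)$.

{\rm(iii)} If $k>d/(2\alpha)$, then {\rm(i)} applies to every $f\in\sH^k$, and $u\in C_b([0,\infty)\times\R^d)$. The space $\sH^{d/(2\alpha)}$ is not contained in $C(D)$.

{\rm(iv)} We have $u\in C^{1,2}((0,\infty)\times D)$ for every $f\in\sH^k$ if and only if
\[
k>-1+\frac{d+4}{2\alpha}.
\]
\end{theorem}

\begin{proof}
The density $p_s(x)=s^{-d/\alpha}p_1(s^{-1/\alpha}x)$ of $X_s$ satisfies the standard bound $|\nabla^jp_1(x)|\le c_j(1+|x|)^{-d-\alpha-j}$; compare \cite[Section 5]{CMN}. In particular,
\begin{equation}\label{e:off}
|\nabla^jp_s(x)|\le c_j|x|^{-d-j}\qquad\text{for all }s>0 .
\end{equation}
By symmetry, the killed density is $p_D(s,x,y)=p_s(x-y)-r_s(x,y)$, where $r_s(x,y)=\E_y[p_{s-\tau_D}(x-X_{\tau_D});\tau_D<s]$. Hence
\begin{equation}\label{e:rem}
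|\nabla_x^jr_s(x,y)|\le c_j\operatorname{dist}(x,D^c)^{-d-j}.
\end{equation}
The density of $E_t$ is $h_t(s)=t^{-\beta}h_1(st^{-\beta})$. The Wright function $h_1$ is smooth on $[0,\infty)$, decreases rapidly with all its derivatives, and has $h_1(0)=1/\Gamma(1-\beta)$; see \cite{Baj}. Thus $h_t(0)=w(t)$. Put
\[
u^0(t)=\int_0^\infty h_t(s)P_sf\,ds .
\]
By \eqref{e:rem}, $u-u^0$ has spatial derivatives of all orders, jointly continuous on $(0,\infty)\times D$.

(i) Fix $x\in D$, and $\eta\in C_c^\infty(D)$ equal to $1$ near $x$. Then $\eta f$ is H\"older continuous on $\R^d$ of some order $\eps<\alpha$. We take $\eps$ so small that $(\alpha,\alpha+\eps]$ contains no integer. By scaling and \eqref{e:exit}, $|P_s^Df(x)-f(x)|\le cs^{\eps/\alpha}$. Therefore
\[
|\partial_tu(t,x)|\le c\int_0^\infty|\partial_th_t(s)|\,s^{\eps/\alpha}\,ds=c\,t^{\beta\eps/\alpha-1},
\]
and \eqref{e:caputo} holds with absolute convergence.

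By \eqref{e:off}, the contribution of $(1-\eta)f$ to $u^0(t)$ is smooth near $x$. Since $\int\nabla^jp_s=0$, we have $\|\nabla^jP_s(\eta f)\|\le cs^{(\eps-j)/\alpha}$ for $j=1,2$. Consider the Taylor remainder of $P_s(\eta f)$ at $x$ with increment $y$, of order $0$ if $\alpha<1$ and of order $1$ if $\alpha\ge1$. In these two cases it is at most
\[
c\min\{|y|^\eps,\ |y|s^{(\eps-1)/\alpha}\}\quad\text{and}\quad c\min\{|y|s^{(\eps-1)/\alpha},\ |y|^2s^{(\eps-2)/\alpha}\},
\]
respectively. The integral over $s>0$ is $c|y|^{\alpha+\eps}$ in both cases. As $h_t$ is bounded, the Taylor remainder of $u(t)$ at $x$ is $O(|y|^{\alpha+\eps})$. So \eqref{e:L} converges absolutely. It equals the principal value by symmetry, and Theorem \ref{T:main} applies.

(ii) Let $\mathcal C$ be the space of bounded integrable functions on $\R^d$ that are $C^2$ in $D$. Let $v=Gf$, so that $P_sf=P_sv-\partial_sP_sv$. Integration by parts gives
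\[
u^0(t)=w(t)v+A_tv,\qquad A_t=\int_0^\infty\big(h_t(s)+h_t'(s)\big)P_s\,ds .
\]
For $g\in\mathcal C$, a cutoff and \eqref{e:off} show that the derivatives of $P_sg$ of order at most $2$ are locally bounded in $D$, uniformly in $s$. Also $h_t+h_t'$ is continuous in $t$ with values in $L^1(0,\infty)$. Hence $A_tg\in\mathcal C$, and its derivatives of order at most $2$ are continuous in $(t,x)$. So $v\in\mathcal C$ implies $u\in C^{1,2}$, the time derivative being supplied by Theorem \ref{T:main}.

Conversely, suppose $u(t)\in C^2(D)$ for one $t>0$. Then $(w(t)+A_t)v\in\mathcal C$. Since $A_t$ preserves $\mathcal C$, we get $w(t)^nv-(-A_t)^nv\in\mathcal C$ for every $n$. Now $A_t^n=\int_0^\infty a_n(s)P_s\,ds$, where the convolution power $a_n$ of $h_t+h_t'$ is integrable and $O(s^{n-1})$. As $\|\nabla^2P_s\|\le cs^{-2/\alpha}$, we have $A_t^nv\in\mathcal C$ for $n>2/\alpha$. Thus $v\in\mathcal C$.

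(iii) and (iv). Every $v\in\sH^\ell$, $\ell>0$, has the form
\[
v=\frac1{\Gamma(\ell)}\int_0^\infty s^{\ell-1}P_s^Dg\,ds,\qquad g\in L^2(D).
\]
By \eqref{e:rem} and the Cauchy--Schwarz inequality,
\[
|\nabla^jP_s^Dg(x)|\le cs^{-(d+2j)/(2\alpha)}\|g\|_{L^2}\qquad(s\le1),
\]
locally uniformly in $x\in D$. For $j=0$ the bound is uniform, since $p_D(s,x,y)\le p_s(x-y)$. For $s>1$, the semigroup property gives the bound $ce^{-\lambda_1s}\|g\|_{L^2}$. Each $P^D_sg$ is continuous on $\R^d$, because $D$ is regular. So if $\ell>d/(2\alpha)$, then $v$ is continuous on $\R^d$, and interpolation between $j=0$ and $j=1$ shows that it is locally H\"older continuous in $D$. For such an initial function $f$, we have $P_s^Df(x)=\E_x[f(X_{s\wedge\tau_D})]\to f(x)$ uniformly as $s\to0$. This proves the first assertion of (iii). The same bounds give $\sH^\ell\subset C^2(D)$ for $\ell>(d+4)/(2\alpha)$.

Next let $j\in\{0,2\}$ and $\ell=(d+2j)/(2\alpha)$. We show that $\sH^\ell\not\subset C^j(D)$. Otherwise, for fixed $x_0\in D$, the closed graph theorem gives $|\partial_{x_1}^jv(x_0)|\le c\|v\|_{\sH^\ell}$. Put $\sigma=(d+j)/\alpha$ and
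\[
v_\eps=\int_\eps^1s^{\sigma-1}p_D(s,\cdot,x_0)\,ds .
\]
By scaling and \eqref{e:rem},
\[
\partial_{x_1}^jv_\eps(x_0)=\partial_{x_1}^jp_1(0)\log(1/\eps)+O(1),
\]
and $\partial_{x_1}^jp_1(0)\ne0$ by Fourier inversion. On the other hand,
\[
\sum_n\lambda_n^{2\ell}e^{-\lambda_ns}e_n(x_0)^2\le cs^{-2\ell}p_D(s/2,x_0,x_0)\le cs^{-2\sigma},
\]
so that
\[
\|v_\eps\|^2_{\sH^\ell}\le c\int_\eps^1\!\!\int_\eps^1\frac{(rs)^{\sigma-1}}{(r+s)^{2\sigma}}\,dr\,ds\le c\log(1/\eps).
\]
Letting $\eps\to0$ gives a contradiction. The case $j=0$ completes (iii).

Finally, $u(t)=\sum_nE_\beta(-\lambda_nt^\beta)\langle f,e_n\rangle e_n$, and for fixed $t>0$ the factor $E_\beta(-\lambda_nt^\beta)$ is comparable to $1/\lambda_n$. So $f\mapsto u(t)$ maps $\sH^k$ \emph{onto} $\sH^{k+1}$. We have shown that $\sH^{k+1}\subset C^2(D)$ exactly when $k+1>(d+4)/(2\alpha)$. This inequality implies $k>d/(2\alpha)$, since $\alpha<2$, and so (iv) follows from (ii) and (iii).
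\end{proof}

\begin{remark}
For data that are only continuous, the principal value cannot be replaced by an absolutely convergent integral, even for the fractional Laplacian on $D=\R^d$ with the Caputo derivative. Suppose that $u(1,y)+u(1,-y)-2u(1,0)$ were $\nu$-integrable for every continuous $f$ vanishing at infinity. Integrate it against $|y|^{i\theta}\nu(dy)$. By the Banach--Steinhaus theorem, this functional of $f$ is a finite measure, with Fourier transform $c_\theta|\xi|^{\alpha-i\theta}E_\beta(-|\xi|^\alpha)$. Here $c_\theta\ne0$ for small $\theta>0$. Replace $\xi$ by $e^{2\pi n/\theta}\xi$ and let $n\to\infty$. By weak$^*$ compactness, $|\xi|^{-i\theta}$ would agree a.e.\ with the Fourier transform of a finite measure. This is impossible, because it has no limit at $\xi=0$.
\end{remark}

\begin{remark}
Theorems \ref{T:main} and \ref{T:sharp}(i) show that, for processes satisfying (H), problem \eqref{e:prob} is solvable for all memory kernels, all regular open sets and all $f\in C_b(D)$ if and only if (S) holds. We do not claim that (H) is necessary. Theorem \ref{T:sharp}(ii) shows only that some restriction on the L\'evy measure is needed.
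\end{remark}

\end{document}
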